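# Entanglement Gain From Multimode Gaussian Input States By Coherent Photon Addition And Subtraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon addition and subtraction are standard ways to strengthen Gaussian entanglement. We prove that one photon, added to or subtracted from any superposition of modes, never lowers the entanglement of a zero-mean pure Gaussian state. The number of modes, the squeezing and the bipartition are arbitrary. The result holds for the entanglement entropy, the logarithmic negativity and every Rényi entropy of order above one, and the gain is strict outside one trivial case. For balanced coherent photon addition to a two-mode squeezed vacuum, the logarithmic negativity rises by at least $\ln(4/\pi)$ at every squeezing, and this constant is optimal. The general statement fails for displaced inputs and for two photons.

## I. INTRODUCTION

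Squeezed light is the usual source of entanglement in continuous-variable quantum information. Local Gaussian operations cannot distill it [1], so much attention has gone to photon addition and subtraction. Ourjoumtsev *et al.* [2] observed that coherent photon subtraction (CPS) raises the negativity of a two-mode squeezed state for squeezing up to 3 dB. Zhang, Li, Gao and Li [3] proposed coherent photon addition (CPA). They inferred an entanglement gain from the fact that balanced CPA and CPS produce the same state.

Several rigorous results have appeared since. For the two-mode squeezed vacuum, Navarrete-Benlloch *et al.* [4] studied local additions and subtractions, and Van Herstraeten *et al.* [5] proved that these enhance entanglement in the sense of majorization. Such operations keep the Fock basis as a Schmidt basis, which CPA does not. A four-mode example is treated in Ref. [6]. The majorization theorem for multimode amplifiers [7] covers a photon added to one party's normal modes, which is the case $v=0$ below.

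For general Gaussian states, the results known to us concern the Rényi-2 entropy. A local single-photon operation raises it by at most $\ln2$ [8]. In the closest earlier work, K. Zhang *et al.* [9] showed that local photon subtraction cannot lower it at zero mean, but can when the input is displaced. An ordering of Rényi-2 entropies implies no ordering of entanglement entropies or of negativities.

Does one photon always help by these two standard measures? We show that it does, apart from a trivial case. Section II specifies the operations. Section III states and proves the result and shows that two of its hypotheses are needed. Section IV lists what remains open.

## II. SCHEME

In the arrangement of Ref. [3], two orthogonally polarized entangled beams seed a weakly pumped down-converter. An idler click heralds the operation

$$U_{\rm CPA}=\sqrt{1-|\mu|^2}\,a^\dagger+\mu\, b^\dagger ,\qquad |\mu|\le 1. \tag{1}$$

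CPS has annihilation operators in place of the creation operators. Both act jointly on the two beams.

We work in the ideal lossless, low-gain limit and allow any number of modes. Alice holds $a_1,\dots,a_N$ and Bob holds $b_1,\dots,b_N$, with vacuum modes appended if their numbers differ. The input $|S\rangle$ is any zero-mean pure Gaussian state. A *single-photon operation* is any complex linear combination $L$ of the $a_j,a_j^\dagger,b_j,b_j^\dagger$ with $L|S\rangle\ne0$. This includes CPA, CPS, their local versions, and superpositions of addition and subtraction.

## III. THEORETICAL ANALYSIS

### A. Output state and main result

Local Gaussian unitaries keep $L$ linear and bring the input to the form [10]

$$|S\rangle=\bigotimes_{j=1}^N\sqrt{1-q_j}\sum_{n=0}^\infty\lambda_j^n|n,n\rangle,\qquad q_j=\lambda_j^2,\quad 0\le\lambda_j<1 .$$

Since $a_j|S\rangle=\lambda_jb_j^\dagger|S\rangle$ and $b_j|S\rangle=\lambda_ja_j^\dagger|S\rangle$, the normalized output is

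$$|\Psi\rangle=\sum_j\sqrt{1-q_j}\,(u_ja_j^\dagger+v_jb_j^\dagger)|S\rangle, \tag{2}$$

where the weights $p_j=|u_j|^2+|v_j|^2$ sum to one. CPA is the case $N=1$, $(u,v)=(\sqrt{1-|\mu|^2},\mu)$. CPS exchanges $u$ and $v$.

Let $E_\alpha=(1-\alpha)^{-1}\ln\operatorname{tr}\rho_A^\alpha$, where $\rho_A$ is Alice's reduced state. Then $E_1$ is the entanglement entropy and $E_{1/2}$ is the logarithmic negativity [11]. Put $\Delta E_\alpha=E_\alpha(\Psi)-E_\alpha(S)$.

**Theorem.** *For $\alpha=\frac12$ and for all $1\le\alpha\le\infty$, we have $\Delta E_\alpha\ge0$. Equality holds exactly when $p_j\lambda_j=0$ for all $j$ and one of the vectors $u,v$ vanishes. Moreover, with Euler's constant $\gamma$,*

$$\Delta E_1\ge\sum_jp_jG(q_j),\qquad G(q)=\frac{q\ln(1/q)}{1-q}-(1-\gamma)q-\frac{20q}{9(1+3q)}, \tag{3}$$

*and $G>0$ on $(0,1)$. For $N=1$, $\lambda>0$ and $|u|=|v|$,*

$$\ln\frac4\pi\le\Delta E_{1/2}\le\ln\frac4\pi+\ln\frac{(1+\lambda)^2}{4\lambda}. \tag{4}$$

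Equality thus means that the photon enters an unentangled mode of one party. In particular, CPA and CPS give a strict gain for every $\mu$ and every $\lambda>0$.

If all $p_j\lambda_j$ vanish, $\Psi$ is the product of the squeezed pairs and one shared photon, and the theorem is immediate. For the general case, identify $|n\rangle|n'\rangle$ with the operator $|n\rangle\langle n'|$. Up to a common factor, $S$ and $\Psi$ become

$$\sigma=\prod_j\lambda_j^{a_j^\dagger a_j},\qquad M=a^\dagger(f)\sigma+\sigma a(g).$$

Here $a^\dagger(f)=\sum f_ja_j^\dagger$, $a(g)=\sum g_ja_j$ and $(f_j,g_j)=\sqrt{1-q_j}\,(u_j,v_j)$. In terms of Schatten norms,

$$\Delta E_\alpha=\frac{\alpha}{1-\alpha}\ln R_\alpha,\qquad R_\alpha=\frac{\|M\|_{2\alpha}^2}{\|\sigma\|_{2\alpha}^2}.$$

For the order $\alpha$ under study, let $\tau=\sigma^{2\alpha}/\operatorname{tr}\sigma^{2\alpha}$. This is a thermal state with Boltzmann ratios $Q_j=q_j^\alpha$.

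Besides Hölder's inequality and Wick's theorem, we use four known results.

* **Three-lines theorem** [12]. Let $F$ be a bounded analytic trace-class-valued function on $0\le\operatorname{Re}z\le1$, and let $r_0,r_1\ge1$. If $\|F\|_{r_0}\le C$ on the left edge and $\|F\|_{r_1}\le C$ on the right edge, then $\|F(t)\|_r\le C$ for $1/r=(1-t)/r_0+t/r_1$.
* **Araki–Lieb–Thirring (ALT) inequality** [13]. For positive matrices, $\operatorname{tr}(A^{1/2}BA^{1/2})^r\le\operatorname{tr}A^rB^r$ if $r\ge1$, and the reverse holds if $0<r\le1$. We apply it within each sector of fixed total photon number.
* **Brègman's inequality** [14]. A 0–1 matrix with row sums $r_i\ge1$ has permanent at most $\prod_i(r_i!)^{1/r_i}$.
* **Kershaw's inequality** [15]. For $n\ge1$ and $0<s<1$, $\big(n+\frac{1+s}2\big)^s\le\Gamma(n+1+s)/\Gamma(n+1)$.

### B. Logarithmic negativity

Take $\alpha=\frac12$ and $T=M/\operatorname{tr}\sigma$, so that $R_{1/2}=\|T\|_1^2$. With $\nu_j=(1+\lambda_j)/(1-\lambda_j)$, we prove

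$$R_{1/2}\ge1+\frac{1-\chi}{135},\qquad \chi=\Big|\sum_j\frac{|u_j|^2-|v_j|^2}{\nu_j}\Big|. \tag{5}$$

This suffices, because $\chi\le1$, with equality only in the trivial case.

**One pair of modes.** By phase rotations and taking the adjoint, we may assume $u\ge v\ge0$. We use $\|T\|_1\ge|\operatorname{tr}VT|$ for three contractions $V$.

First let $V=\operatorname{sgn}\hat x$, where $\hat x=a+a^\dagger$. The real numbers $\operatorname{tr}Va^\dagger\tau$ and $\operatorname{tr}V\tau a$ are equal, and $a\tau=\lambda\tau a$. Hence

$$(1+\lambda)\operatorname{tr}Va^\dagger\tau=\operatorname{tr}|\hat x|\tau=\sqrt{2\nu/\pi},$$

which gives

$$R_{1/2}\ge\frac2\pi(u+v)^2. \tag{6}$$

For $u=v$ we also have $T=\sqrt{(1-\lambda^2)/(2\lambda)}\;\tau^{1/2}\hat x\tau^{1/2}$ and $\|\tau^{1/2}\hat x\tau^{1/2}\|_1\le\operatorname{tr}|\hat x|\tau$. This proves (4).

The nonzero entries of $T$ are $T_{n+1,n}=ue_n$ and $T_{n,n+1}=ve_n$, where

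$$e_n=\sqrt{1-\lambda^2}\,(1-\lambda)\lambda^n\sqrt{n+1}.$$

For $n\ge1$,

$$\sqrt{n+1}-\sqrt n\ge(4n+2)^{-1/2}\ge\tfrac45(3n+1)^{-1/2}\ge\tfrac45\tbinom{2n}{n}4^{-n}.$$

With $l=\min(\lambda,\frac15)$, it follows that

$$\sum_ne_n=\sqrt{1-\lambda^2}\sum_n(\sqrt{n+1}-\sqrt n)\lambda^n\ge\frac{\sqrt{1-\lambda^2}+4\sqrt{1+\lambda}}5\ge1+\frac l3 .$$

The last step uses concavity and the values at $\lambda=0,\frac15,1$. Note also that $1-\chi\le\min(1,2v^2+2\lambda)$. Three cases now give (5).

1. If $v\ge\frac13$, Eq. (6) gives $R_{1/2}>1.03$.

2. If $v<\frac13$ and $\lambda\ge3v/5$, then $v^2\le5l/9$ and $1-\chi\le5l$. The shift $V=\sum_n|n\rangle\langle n+1|$ gives $R_{1/2}\ge(1-5l/9)(1+2l/3)\ge1+l/27$.

3. If $v<\frac13$ and $\lambda<3v/5$, then $e_0>0.78$, $u\ge1-0.18v$ and $1-\chi\le2v$. Take $V=|0\rangle\langle1|+|1\rangle\langle0|+\sum_{n\ge2}|n\rangle\langle n+1|$. It gives
$$\|T\|_1\ge u(1+\lambda/3)+e_0(v-\sqrt2\lambda)\ge1+0.6v-0.8\lambda\ge1+0.12v .$$

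**Many modes.** We have $\operatorname{tr}Ta_j=u_j\sqrt{\nu_j}$ and $\operatorname{tr}Ta_j^\dagger=v_j\sqrt{\nu_j}$. The Cauchy–Schwarz inequality therefore gives, for any $u,v$,

$$\sum_j(|u_j|^2+|v_j|^2)=\max_\xi\frac{|\operatorname{tr}T\xi|^2}{\operatorname{tr}\tau(\xi\xi^\dagger+\xi^\dagger\xi)}, \tag{7}$$

where $\xi$ ranges over nonzero linear combinations of the $a_j,a_j^\dagger$. Up to a factor, the unique maximizer is $\xi=\sum_j(\bar u_ja_j+\bar v_ja_j^\dagger)/\sqrt{\nu_j}$. It makes the denominator one and satisfies $|[\xi,\xi^\dagger]|=\chi$.

If $\chi\ne0$, then $\xi$ and $\xi^\dagger$ span one canonical mode. Trace out its canonical complement, obtaining $T'$ and $\tau'$. After a one-mode Gaussian unitary, $\tau'$ is thermal.

The identities $(1-\lambda_j)a_j^\dagger\tau=[a_j^\dagger,\tau]$ and $(1-\lambda_j)\tau a_j=[\tau,a_j]$ show that $T=[\zeta,\tau]$ with $\zeta$ linear. Thus $T'=[\zeta',\tau']$, where $\zeta'$ is the component of $\zeta$ in the retained mode. So $T'$ has the one-pair form treated above.

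The maximizer $\xi$ belongs to the retained mode. By (7), $T'$ is therefore correctly normalized and has the same $\chi$. Since $\|T\|_1\ge\|T'\|_1$, Eq. (5) follows. The case $\chi=0$ follows by continuity.

### C. Integer orders

For $\alpha>1$ our aim is a bound

$$R_\alpha\le\sum_jp_jh_\alpha(q_j),\qquad h_\alpha(q)<1\quad(0<q<1). \tag{8}$$

We assume all $q_j>0$. Vacuum modes are then included by continuity, with $h_\alpha(0)=1$.

Keep $\tau$ fixed and define $M_k=a^\dagger(f)\tau^{1/(2k)}+\tau^{1/(2k)}a(g)$, so that $R_\alpha=\|M_\alpha\|_{2\alpha}^2$. Put

$$\delta_k=\frac{Q^{1/k}-Q}{1-Q},\qquad
\varphi(\delta)=\begin{cases}\sqrt{1-2\delta+5\delta^2},&0\le\delta\le\frac1{15},\\ 2\sqrt2/3,&\delta\ge\frac1{15}.\end{cases}$$

The function $\varphi$ is convex and nonincreasing.

**Lemma.** *For every integer $k\ge1$ and all $f,g$,*

$$\|M_k\|_{2k}^2\le\sum_jW_k(Q_j)(|f_j|^2+|g_j|^2),\qquad W_k(Q)=\frac{\varphi(\delta_k)}{1-Q^{1/k}}. \tag{9}$$

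*For $k=2$ one may instead take*

$$W_2(Q)=\frac{\sqrt D}{1-Q},\qquad D=\max\Big\{1+Q,\ \frac{1+Q}2+2\sqrt Q\Big\}. \tag{10}$$

*Proof.* Let $\ell_j=Q_j^{1/(2k)}$. The $i$th factor of $(M_kM_k^\dagger)^k$ is

$$\sum_j\big(f^{(i)}_ja_j^\dagger+g^{(i)}_j\ell_j^{-1}a_j\big)\tau^{1/(2k)},$$

where $(f^{(i)},g^{(i)})$ is $(f,g)$ for odd $i$ and $(\bar g,\bar f)$ for even $i$. Move all powers of $\tau$ to the right and apply Wick's theorem. The contraction of positions $i$ and $i+d$ is

$$\sum_j\frac{g^{(i)}_jf^{(i+d)}_j\ell_j^{d-1}+f^{(i)}_jg^{(i+d)}_j\ell_j^{2k-1-d}}{1-Q_j}.$$

Its modulus is at most $C_d$ for even $i$ and $C_{2k-d}$ for odd $i$, where

$$C_d=\sum_j\frac1{1-Q_j}\begin{cases}|f_j|^2\ell_j^{d-1}+|g_j|^2\ell_j^{2k-1-d},&d\text{ odd},\\ |f_jg_j|\,(\ell_j^{d-1}+\ell_j^{2k-1-d}),&d\text{ even}.\end{cases}$$

These bounds form a symmetric matrix $H$ with zero diagonal. Each row is a permutation of $(0,C_1,\dots,C_{2k-1})$. Writing $\operatorname{haf}$ for the sum over pairings,

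$$\|M_k\|_{2k}^{2k}\le\operatorname{haf}H\le(\operatorname{per}H)^{1/2}.$$

The second inequality holds because $(\operatorname{haf}H)^2$ is the part of the permanent whose permutations have only even cycles.

Define

$$P=\sum_j\frac{|f_j|^2+|g_j|^2}{1-\ell_j^2},\qquad P_0=\sum_j\frac{|f_j|^2+|g_j|^2}{1-Q_j}.$$

By convexity in $d$ and $2|f_jg_j|\le|f_j|^2+|g_j|^2$, the largest entry of $H$ is $c=\max(C_1,C_{2k-1})\le P_0$. The odd $C_d$ sum to $P$. Summing

$$2|f_jg_j|\ell_j^{2i+1}\le|g_j|^2\ell_j^{2i}+|f_j|^2\ell_j^{2i+2},\qquad 0\le i\le k-2,$$

shows that the even $C_d$ sum to at most $P-C_1$. By symmetry, they also sum to at most $P-C_{2k-1}$. Each row therefore consists of $c$ and other entries of total $c'\le2(P-c)$.

We claim that

$$(\operatorname{per}H)^{1/(2k)}\le\min\Big\{c+(\sqrt2-1)c',\ \sqrt{c^2+c'^2}\Big\}. \tag{11}$$

For the first bound we follow Soules [16]. Write each row as the integral, over levels in $(0,c)$, of the indicator of its entries above that level. Then use multilinearity, Brègman's inequality and

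$$(r!)^{1/r}\le1+(\sqrt2-1)(r-1).$$

This last inequality is checked directly for $r\le4$. For $r\ge5$, Stirling's bound gives $(r!)^{1/r}\le re^{\eta-1}$ with $\eta=(1+\frac12\ln r)/r\le0.361$. Using $e^\eta\le1+1.21\eta$ and $\ln r\le0.61+0.2r$, we get $(r!)^{1/r}\le0.413r+0.581$, which suffices.

For the second bound, multilinearity makes $\operatorname{per}H$ an average of permanents whose rows have just two nonzero entries, $c$ and $c'$. View each such row as an edge joining two columns. A term of the permanent assigns a distinct endpoint to every edge, so each connected component must contain exactly one cycle. Edges off the cycle have forced assignments and contribute at most $\max(c,c')$ each. The two orientations of a cycle of length $r\ge2$ contribute

$$c^ic'^{\,r-i}+c^{r-i}c'^{\,i}\le c^r+c'^{\,r}\le(c^2+c'^2)^{r/2}.$$

This proves (11).

Now insert $c'\le2(P-c)$. If $c\le2P/3$, the first bound is at most $2\sqrt2P/3$. If $2P/3\le c\le P_0$, the second is convex in $c$, so it is bounded by its values at the two endpoints. In both cases

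$$\|M_k\|_{2k}^2\le P\,\varphi(1-P_0/P).$$

The argument of $\varphi$ is the average of $\delta_k(Q_j)$, weighted by the terms of $P$. Jensen's inequality gives (9).

For $k=2$ we have $\operatorname{haf}H=C_1^2+C_2^2+C_3^2$. By the Euclidean triangle inequality, it suffices to treat one mode. There

$$(1-Q)^2\sum_dC_d^2=(1+Q)(|f|^2+|g|^2)^2+(8\sqrt Q-2-2Q)|fg|^2\le D(|f|^2+|g|^2)^2,$$

which gives (10). ∎

Taking $\alpha=k\to\infty$ at fixed $q_j$ proves (8) for $\alpha=\infty$, with $h_\infty=\varphi$.

### D. Orders $\alpha\ge4/3$

Write $1/\alpha=(1-t)/k+t/(k+1)$ with integer $k$ and $0\le t\le1$. Consider

$$F(z)=a^\dagger(f(z))\,\tau^{\omega(z)}+\tau^{\omega(z)}a(g(z)),\qquad \omega(z)=\frac{1-z}{2k}+\frac z{2k+2},$$

where $(f_j(z),g_j(z))=[W_{k+1}(Q_j)/W_k(Q_j)]^{(t-z)/2}(f_j,g_j)$. An imaginary power of $\tau$ is unitary, and moving it to the right only changes the phases of the $g_j$. The Lemma thus applies on both edges of the strip. The three-lines theorem gives the first inequality in (8), with

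$$h_\alpha(q)=(1-q)\,W_k(Q)^{1-t}\,W_{k+1}(Q)^t,\qquad Q=q^\alpha .$$

It remains to show that $h_\alpha<1$.

**The range $4/3\le\alpha\le2$.** Take $k=1$ and use (10). We need

$$\Big(\frac{1-Q}{1-Q^{1/\alpha}}\Big)^{\alpha/(\alpha-1)}>D .$$

The logarithm of the left side is the slope of the concave function $z\mapsto\ln(1-Q^z)$ over $[1/\alpha,1]$. At fixed $Q$ it increases with $\alpha$, so take $\alpha=4/3$.

Put $Q=e^{-8\eta}$ and $w=\cosh2\eta$, and divide by $\sqrt Q$. The right side becomes $\max(4w^2-2,\,2w^2+1)$. The left side becomes

$$\Big(\frac{\sinh4\eta}{\sinh3\eta}\Big)^4=4w^2\big[1-(2w+1)^{-2}\big]^2 .$$

This exceeds $4w^2-8w^2/(2w+1)^2>4w^2-2$. It is also at least $4(8/9)^2w^2>3w^2\ge2w^2+1$.

**The range $\alpha\ge2$.** Take $k\ge2$ and use (9).

Suppose first that $\delta_k\ge\frac1{15}$. Then both values of $\varphi$ equal $2\sqrt2/3$. The second derivative of $-\ln(1-Q^z)$ is at most $z^{-2}$. On $[\frac1{k+1},\frac1k]$ this function therefore lies within $1/(8k^2)$ of its chord. Hence

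$$\ln h_\alpha\le\ln\frac{2\sqrt2}3+\frac1{32}<0 .$$

Suppose next that $\delta_k<\frac1{15}$, and put $r_0=Q^{1/k}$, $r_1=Q^{1/(k+1)}$. From $Q\le r_0^2$ we get $\delta_k\ge r_0/(1+r_0)$. Thus

$$r_0<\tfrac1{14},\qquad r_1\le r_0^{2/3}<14^{-2/3}<0.18,\qquad q=r_0^{1-t}r_1^t\ge\max\big(r_0,\,r_1^{(3-t)/2}\big).$$

On $[0,0.18]$ we have $\ln[\varphi(\delta)/(1-\delta)]\le5\delta^2$. Indeed, below $\frac1{15}$ the left side is at most $2\delta^2/(1-\delta)^2$. Above $\frac1{15}$, the left side minus the right side is concave. Its maximum, at $10\delta(1-\delta)=1$, is less than $-0.002$.

Now use $1-Q^{1/k}=(1-\delta_k)(1-Q)$, $\delta_k\le r_0$, $\delta_{k+1}\le r_1$ and $\delta_\alpha\ge q-Q\ge13q/14$. They give

$$\ln h_\alpha\le-\delta_\alpha+5\big[(1-t)r_0^2+tr_1^2\big]\le q\Big\{-\frac{13}{14}+5\Big[\frac{1-t}{14}+t\,14^{-(1+t)/3}\Big]\Big\}.$$

The last square bracket is concave on $[0,1]$. At $t=\frac34$ its value is below $0.179$ and its slope lies in $(0,0.002)$. It therefore stays below $0.18$, and $\ln h_\alpha<0$.

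### E. Orders $1\le\alpha\le4/3$

The preceding interpolation is too weak near $\alpha=1$, so we treat the two branches of the photon separately. Write

$$M_\alpha=X+Y,\qquad X=a^\dagger(f)\tau^{1/(2\alpha)},\qquad Y=\tau^{1/(2\alpha)}a(g).$$

Let $s=\alpha-1\in(0,\frac13]$ and $\beta=e^{1-\gamma}=1.526\ldots$, and put

$$(x_j,y_j)=\frac{1+(\beta^s-1)Q_j}{1-Q_j}\,(|f_j|^2,|g_j|^2),\qquad x=\sum_jx_j,\quad y=\sum_jy_j .$$

**Step 1: each branch.** We show that

$$\|X\|_{2\alpha}^2\le x,\qquad\|Y\|_{2\alpha}^2\le y. \tag{12}$$

Let $K=a(\bar f)a^\dagger(f)/\|f\|^2$. In the state $\tau$, $K-1$ is geometric with mean

$$\bar n=\|f\|^{-2}\sum_j\frac{|f_j|^2Q_j}{1-Q_j}.$$

ALT gives $\|X\|_{2\alpha}^2\le\|f\|^2\langle K^\alpha\rangle^{1/\alpha}$. Since $x=\|f\|^2(1+\beta^s\bar n)$, it suffices to prove

$$\langle K^\alpha\rangle\le(1+\beta^s\bar n)^\alpha. \tag{13}$$

Let $\langle\cdot\rangle_*$ denote the average over $n\ge1$ with probabilities $n\bar n^{n-1}/(1+\bar n)^{n+1}$. Summation by parts and concavity of $n^s$ give

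$$\frac{d\langle K^\alpha\rangle}{d\bar n}=\langle(n+1)^\alpha-n^\alpha\rangle_*\le\alpha\langle(n+\tfrac12)^s\rangle_* .$$

Kershaw's inequality and the binomial series give $\langle(n+\alpha/2)^s\rangle_*\le\Gamma(2+s)(1+\bar n)^s$. By the reverse Minkowski inequality,

$$\langle(n+\tfrac12)^s\rangle_*^{1/s}\le\Gamma(2+s)^{1/s}(1+\bar n)-s/2 .$$

The alternating series $\ln\Gamma(2+s)=(1-\gamma)s+\sum_{i\ge2}(-s)^i(\zeta(i)-1)/i$ shows that, for $s\le\frac13$,

$$\ln\big[\Gamma(2+s)^{1/s}/\beta\big]\le0.3225s-0.06s^2\le\frac s{2\beta}-\frac{s^2}{8\beta^2}\le\ln\Big(1+\frac s{2\beta}\Big).$$

So $\Gamma(2+s)^{1/s}\le\beta+s/2\le\beta^{1+s}$. Consequently

$$\frac{d\langle K^\alpha\rangle}{d\bar n}\le\alpha\beta^s(1+\beta^s\bar n)^s ,$$

and integration from $\bar n=0$ proves (13). The same argument applies to $Y^\dagger$.

If $xy=0$, Eq. (12) already implies the bound (16) below. So assume $xy>0$ in the next two steps.

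**Step 2: overlap of the branches.** Define

$$\kappa_A=\frac{\operatorname{tr}|X^\dagger|^\alpha|Y^\dagger|^\alpha}{(xy)^{\alpha/2}},\qquad \kappa_B=\frac{\operatorname{tr}|X|^\alpha|Y|^\alpha}{(xy)^{\alpha/2}} .$$

Both are at most one, by (12) and Cauchy–Schwarz. ALT with exponent $\alpha/2$ then gives

$$\kappa_A^2\le\kappa_A^{2/\alpha}\le\|X^\dagger Y\|_\alpha^2/(xy).$$

We bound this norm in two ways. Hölder's inequality gives $\|X^\dagger Y\|_\alpha^2\le xy$. Also $X^\dagger Y=\tau^{1/\alpha}a(\lambda\bar f)a(g)$, where $(\lambda\bar f)_j=\lambda_j\bar f_j$. Hölder's inequality, Wick's theorem and Cauchy–Schwarz then give

$$\|X^\dagger Y\|_\alpha^2\le\|\tau^{1/2}a(\lambda\bar f)a(g)\|_2^2\le2\sum_j\frac{q_j|f_j|^2}{1-Q_j}\sum_i\frac{|g_i|^2}{1-Q_i}\le2y\sum_jq_jx_j .$$

Split $f_j=\theta_jf_j+(1-\theta_j)f_j$ with $\theta_j=1/(1+3q_j)$. Apply the second bound to the first part and the first bound to the second part. Combining them by $(A+B)^2\le\frac52A^2+\frac53B^2$, we obtain

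$$\kappa_A^2\le\sum_j\frac{x_j}x\,\frac{5q_j}{1+3q_j},\qquad \kappa_B^2\le\sum_j\frac{y_j}y\,\frac{5q_j}{1+3q_j}. \tag{14}$$

The second inequality is the first one applied to $M_\alpha^\dagger$.

**Step 3: recombination.** Put $t=2s/\alpha$, $\eta_A=2\kappa_A/3$ and $\eta_B=2\kappa_B/3$. With $\hat X=X/\sqrt x$, define

$$X_z=\hat X|\hat X|^{\alpha(1-z/2)-1},$$

taking powers on the support, and define $Y_z$ likewise. These operators are trace class, because the blocks of $X$ and $Y$ decay exponentially in the total photon number and have polynomial dimension. The function

$$F(z)=\sqrt x\,(\cosh\eta_A)^{(t-z)/2}X_z+\sqrt y\,(\cosh\eta_B)^{(t-z)/2}Y_z$$

satisfies $F(t)=X+Y$.

The operator $X_z$ raises the total photon number by one and $Y_z$ lowers it by one. Only products that conserve this number have nonzero trace. On $\operatorname{Re}z=0$ we therefore have

$$\|F\|_2^2\le Z:=x\cosh^t\eta_A+y\cosh^t\eta_B .$$

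On $\operatorname{Re}z=1$, put $x'=x\cosh^{t-1}\eta_A$ and $y'=y\cosh^{t-1}\eta_B$. The elementary inequality $3\eta/2\le\cosh\eta$ gives

$$\begin{aligned}\|F\|_4^4&\le x'^2+y'^2+2(\kappa_A+\kappa_B)x'y'\\&\le x'^2+y'^2+2x'y'\cosh(\eta_A+\eta_B)\\&=Z^2-(x'\sinh\eta_A-y'\sinh\eta_B)^2\le Z^2 .\end{aligned}$$

The three-lines theorem and $\cosh\eta\le e^{\eta^2/2}$ now yield

$$R_\alpha\le Z\le x\,e^{4s\kappa_A^2/(9\alpha)}+y\,e^{4s\kappa_B^2/(9\alpha)}. \tag{15}$$

By (14) and Jensen's inequality,

$$R_\alpha\le\sum_jp_jh_\alpha(q_j),\qquad h_\alpha(q)=\frac{(1-q)[1+(\beta^s-1)Q]}{1-Q}\exp\frac{20sq}{9\alpha(1+3q)}. \tag{16}$$

**Step 4: $h_\alpha<1$.** For $0\le r\le s$ we have $\beta^r\le\alpha\le(q^{-\alpha}-1)/(q^{-1}-1)$. Hence $\beta^rQ/(1-Q+\beta^rQ)\le q$. Integration over $r$ gives

$$\ln[1+(\beta^s-1)Q]\le sq\ln\beta<3sq/7 .$$

The inequality $\ln(A/B)\ge2(A-B)/(A+B)$ for $A\ge B>0$ gives

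$$\ln\frac{1-Q}{1-q}\ge\frac{sq}{\Lambda(s)},\qquad\Lambda(s)=\frac{(1-q)s}{1-q^s}+\frac{qs}2 .$$

So it suffices to prove

$$\Lambda(s)\Big[\frac{3(1+s)}7+\frac{20}{9(1+3q)}\Big]<1+s. \tag{17}$$

Both factors on the left are positive, increasing and convex in $s$. Their product is convex, so only $s=0$ and $s=\frac13$ need checking.

At $s=0$ we have $\Lambda=(1-q)/\ln(1/q)\le(1+\lambda)^2/4$. Then (17) follows from

$$\begin{aligned}&252(1+3\lambda^2)-(1+\lambda)^2(167+81\lambda^2)\\&\quad=85(1-\lambda)^4+6\lambda(1-\lambda)^3+16\lambda^2(1-\lambda)^2+192\lambda^3(1-\lambda)+16\lambda^4>0 .\end{aligned}$$

At $s=\frac13$, put $q=w^3$, so that $\Lambda=(2+2w+2w^2+w^3)/6$. Then (17) reads

$$\Pi(w)=38-88w-88w^2+280w^3-54w^4-54w^5-27w^6>0 .$$

Polynomial division gives

$$\Pi(w)=\Pi(0.55)+\Pi'(0.55)(w-0.55)+(w-0.55)^2\,\Pi_1(w),$$

where $\Pi(0.55)>1.15$ and $0<\Pi'(0.55)<0.51$. On $[0,1]$,

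$$\Pi_1(w)\ge122+153w-138w^2-84w^3-27w^4 .$$

This quartic is concave and positive at both endpoints. Hence $\Pi>0$ on $[0,1]$, and (8) is proved for all $\alpha>1$.

Finally, (16) gives $h_\alpha(q)=1-sG(q)+o(s)$ as $s\to0$, which yields (3). Inequality (17) at $s=0$ shows that $G>0$. This completes the proof of the theorem. ∎

### F. Displaced inputs and two photons

The zero-mean hypothesis is needed, as Ref. [9] found for $\alpha=2$. Displace both modes of a two-mode squeezed vacuum by $1/(2\sqrt\lambda)$ and apply balanced CPA. After the displacements are undone, the output is proportional to

$$[1+\sqrt\lambda(a^\dagger+b^\dagger)]|S\rangle=(1+\sqrt\lambda a^\dagger)(1+\sqrt\lambda b^\dagger)|0,0\rangle+O(\lambda^{3/2}).$$

Its subleading Schmidt amplitudes sum to $O(\lambda^{3/2})$, whereas the input has one of order $\lambda$.

The restriction to one photon is also needed. For the zero-mean Gaussian state $|S_\epsilon\rangle\propto\exp[\epsilon(a^\dagger b^\dagger-a^{\dagger2}-b^{\dagger2})]|0,0\rangle$, two balanced subtractions give

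$$(a+b)^2|S_\epsilon\rangle=-2\epsilon\Big[1-\frac\epsilon2(a^\dagger+b^\dagger)^2\Big]|S_\epsilon\rangle .$$

The first-order $|1,1\rangle$ term cancels. The subleading Schmidt amplitudes therefore fall from order $\epsilon$ to $O(\epsilon^2)$.

In both examples, each $E_\alpha$ covered by the theorem decreases once the parameter is small enough.

## IV. CONCLUSION

An ideal single-photon operation never lowers the entanglement entropy, the logarithmic negativity, or any Rényi entanglement entropy of order above one, for any bipartition of a zero-mean pure Gaussian state. This proves the gain predicted in Ref. [3] for every nonzero squeezing and every coherence parameter. It also extends the Rényi-2 result of Ref. [9] to these measures and identifies all cases of equality. By purification, the same entropies of a zero-mean mixed Gaussian state cannot be lowered by adding or subtracting one photon.

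We have not treated the orders $0<\alpha<1$ other than $\frac12$, or the entanglement of lossy inputs. It also remains open whether the input Schmidt spectrum always majorizes the output spectrum.

## References

[1] J. Eisert, S. Scheel, and M. B. Plenio, Phys. Rev. Lett. **89**, 137903 (2002).

[2] A. Ourjoumtsev, A. Dantan, R. Tualle-Brouri, and P. Grangier, Phys. Rev. Lett. **98**, 030502 (2007).

[3] P. Zhang, H.-R. Li, H. Gao, and F.-L. Li, arXiv:0909.3282.

[4] C. Navarrete-Benlloch, R. García-Patrón, J. H. Shapiro, and N. J. Cerf, Phys. Rev. A **86**, 012328 (2012).

[5] Z. Van Herstraeten, N. J. Cerf, S. Guha, and C. N. Gagatsos, arXiv:2312.02066.

[6] T. Das, R. Prabhu, A. Sen(De), and U. Sen, Phys. Rev. A **93**, 052313 (2016).

[7] V. Giovannetti, A. S. Holevo, and A. Mari, arXiv:1405.4066.

[8] K. Zhang, J. Jing, N. Treps, and M. Walschaers, Quantum **6**, 704 (2022).

[9] K. Zhang, H. Li, J. Jing, N. Treps, and M. Walschaers, arXiv:2409.03473.

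[10] A. Botero and B. Reznik, Phys. Rev. A **67**, 052311 (2003).

[11] G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

[12] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chap. 2.

[13] H. Araki, Lett. Math. Phys. **19**, 167 (1990).

[14] L. M. Brègman, Soviet Math. Dokl. **14**, 945 (1973).

[15] D. Kershaw, Math. Comp. **41**, 607 (1983).

[16] G. W. Soules, Linear Multilinear Algebra **51**, 319 (2003).
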